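# A SHORT PROOF OF THE VANISHING THEOREMS FOR GENERALIZED WITTEN GENERA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Han and Zhang proved Landweber–Stong type vanishing theorems for their generalized Witten genus and their mod 2 Witten genus on generalized complete intersections in products of complex projective spaces. We deduce both theorems from the fact that an elliptic function of one variable with a single pole has residue zero. Neither the global residue theorem nor the Rokhlin congruence is used. The proof also removes the even degree hypothesis from the mod 2 theorem.

## 1. Introduction

Consider a closed oriented manifold $M$ of dimension $4k$, and write $\pm y_1,\dots,\pm y_{2k}$ for the Chern roots of $TM\otimes\mathbf C$. Its Witten genus [14] is the power series

$$W(M)=\Big\langle\prod_{j=1}^{2k}\frac{y_j}{\vartheta(y_j)},[M]\Big\rangle\in\mathbf Q[[q]],$$

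where

$$\vartheta(y)=(e^{y/2}-e^{-y/2})\prod_{m\ge1}\frac{(1-q^{2m}e^{y})(1-q^{2m}e^{-y})}{(1-q^{2m})^2}.\tag{1.1}$$

Landweber and Stong showed that $W$ is zero on string complete intersections in a projective space, by writing it as the residue of an elliptic function (cf. [10, Section 6.3]). Chen and Han [6] extended this to products of projective spaces.

Chen, Han and Zhang [7] then introduced a genus $W_c$ for spin$^c$ manifolds and a mod 2 genus $\phi$ for spin manifolds of dimension $8k+2$, and proved the corresponding vanishing theorems. Their proof consists of three separate theta function computations, each ending with the global residue theorem on a complex torus. For $\phi$ it also needs Zhang's Rokhlin congruence [16], a congruence between Witten bundles, and the assumption that one defining hypersurface has even degree.

The residue method was later applied to flag manifolds by Zhuang [17], to toric varieties by Xiao [15], and to generalized Bott manifolds by Han, Li and Lü [9]. Wiemeler [13] obtained general vanishing results for $W$ from theorems on twisted Dirac operators and group actions. We know of no other proof of the mod 2 theorem.

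In this paper we simplify the proof in two ways.

First, we apply the argument of Landweber and Stong to one projective factor and treat the other variables as parameters. (Residues are also taken one variable at a time in [9].) Periodicity is checked by adding quadratic forms, and a single lemma covers all three cases.

Second, we show that the direct image of the real Witten bundle is the realification of an explicit complex class, whose index vanishes by the same lemma. This step adapts Baraglia's computation [5] of the $\alpha$ invariant of complete intersections in one projective space. From [5] we take the ideas of adding hyperplanes and of recognizing a real Euler class from its character. A related $K$-theoretic treatment of the Rokhlin congruence is due to Fast and Ochanine [8]. Since only one variable moves in our argument, one even entry in the matrix of degrees suffices, where [7] needs an even row. Such an entry can always be arranged.

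Section 2 collects what we need about $\vartheta$ and real $K$-theory. Section 3 recalls the two genera. The vanishing theorems are stated and proved in Section 4.

## 2. Preliminaries

### 2.1. The theta function

The characteristic numbers below are holomorphic functions of $q$ for $|q|<1$. To show that they vanish as power series, it suffices to treat $0<q<1$. For such $q$ put $\omega=2\log q$ and $\Gamma=2\pi i\mathbf Z+\omega\mathbf Z$.

By (1.1), $\vartheta$ is odd and entire, its zeros are simple and form the lattice $\Gamma$, and

$$\vartheta(y+2\pi i)=-\vartheta(y),\qquad \vartheta(y+\omega)=-e^{-y-\omega/2}\,\vartheta(y).\tag{2.1}$$

Expand $\vartheta(y)=\sum_{m\in\mathbf Z}a_me^{(m+1/2)y}$. Then $a_m\in\mathbf Z[[q]]$, and each power of $q$ occurs in only finitely many $a_m$. Set

$$A(y)=\sum_{m\ \mathrm{even}}a_me^{(m+1/2)y}=\tfrac12\big(\vartheta(y)-i\,\vartheta(y+\pi i)\big).$$

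This function will play the part that $\theta_1$ plays in [7, Section 4.5]. Since $\vartheta$ is odd, $a_{-1-m}=-a_m$, and therefore

$$\vartheta(y)=A(y)-A(-y).\tag{2.2}$$

The following is a version of the usual index of a Jacobi form.

**Definition 2.1.** Let $Q(x_1,\dots,x_s)$ be a quadratic form with integer coefficients, and let $\nu$ be its coefficient of $x_1^2$. A meromorphic function $G$ on $\mathbf C^s$ has *type* $Q$ if

- the shift $x_1\mapsto x_1+2\pi i$ multiplies $G$ by $(-1)^\nu$, and
- the shift $x_1\mapsto x_1+\omega$ multiplies $e^{Q/2\omega}G$ by $(-1)^\nu$.

Types add under multiplication and subtract under division. If $Q$ does not involve $x_1$, having type $Q$ means being $\Gamma$-periodic in $x_1$.

**Lemma 2.1.** *Let $\ell$ be an integral linear form whose coefficient of $x_1$ is $d$. Then $\vartheta(\ell)$ has type $\ell^2$. If $d$ is even, so does $A(\ell)$.*

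*Proof.* By (2.1), $\vartheta(y)$ changes sign under $y\mapsto y+2\pi i$, and $e^{y^2/2\omega}\vartheta(y)$ changes sign under $y\mapsto y+\omega$. As $(-1)^d=(-1)^{d^2}$, the first claim follows.

Next, $\vartheta(y+2\omega)=e^{-2y-2\omega}\vartheta(y)$. The factor is unchanged by $y\mapsto y+\pi i$, so $A$ obeys the same law. Thus $e^{y^2/2\omega}A(y)$ has period $2\omega$. Since $A$ has period $4\pi i$, the second claim follows. □

### 2.2. Real $K$-theory

Let $\mathbf c:KO\to K$ be complexification, $\mathbf r:K\to KO$ realification, and $u\in K^{-2}(\mathrm{pt})$ the Bott class. Then $\mathbf{cr}(b)=b+\bar b$ and $\bar u=-u$. We use the following standard properties of the spin Thom class (cf. [1], [2], [3], [4], [11]). They are needed only for the mod 2 theorem.

**(K1)** Maps of closed spin manifolds have direct images in $KO$ and $K$. These are functorial, satisfy the projection formula and commute with $\mathbf r$. Let $\pi:M\to\mathrm{pt}$. If $\dim M=8k+2$ and $E\in KO(M)$, then $\pi_!E\in\mathbf Z_2$ is the mod 2 index $\mathrm{ind}_2(E)$. If $\dim M=2n$ and $B\in K(M)$, then $\pi_!B=\pm\langle\widehat A(TM)\,\mathrm{ch}B,[M]\rangle u^n$.

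**(K2)** A spin bundle $N$ of real rank $2t$ has an Euler class $e(N)\in KO^{2t}(M)$, which vanishes if $N$ is trivial and $t>0$. If $\iota:V\to M$ is the zero locus of a transverse section, with the induced spin structure, then $\iota_!1=e(N)$. The Euler class is also defined for a spin representation of a torus $T$, as an element of $KO_T^{2t}(\mathrm{pt})$, compatibly with associated bundles. If $N$ is a sum of complex lines $L_\alpha$, then

$$\mathbf c\,e(N)=\pm u^{-t}\prod_\alpha\big(L_\alpha^{1/2}-L_\alpha^{-1/2}\big).$$

**Lemma 2.2.** *Let $T$ be a torus. An element $a\in KO_T^j(\mathrm{pt})$ is determined by $\mathbf c(a)$ together with its image under the forgetful map to $KO^j(\mathrm{pt})$.*

*Proof.* The group $KO^j_T(\mathrm{pt})$ is the reduced $KO_T$-group of a sphere with trivial action. Decomposing $T$-bundles on this sphere by weights (cf. [12, Section 2]), we can write

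$$a=a_0+\sum_\chi\mathbf r(b_\chi\chi),\qquad a_0\in KO^j(\mathrm{pt}),\quad b_\chi\in K^j(\mathrm{pt}).$$

Here $\chi$ runs over the nontrivial characters of $T$, one from each conjugate pair. In $K^j_T(\mathrm{pt})=K^j(\mathrm{pt})\otimes R(T)$ we have

$$\mathbf c(a)=\mathbf c(a_0)+\sum_\chi(b_\chi\chi+\bar b_\chi\bar\chi).$$

So $\mathbf c(a)$ determines every $b_\chi$, and the forgetful image then determines $a_0$. □

## 3. The generalized Witten genera

For a virtual real bundle or representation $E$, put

$$\Theta(E)=\bigotimes_{m\ge1}S_{q^{2m}}(E-\operatorname{rk}E).$$

For bundles, also put $\mathcal W(E)=\widehat A(E)\,\mathrm{ch}\,\mathbf c\Theta(E)$. Both $\Theta$ and $\mathcal W$ take sums to products. If $L$ is a complex line bundle with $c_1(L)=y$ and underlying real bundle $L_{\mathbf R}$, then (1.1) gives

$$\mathrm{ch}\,\mathbf c\Theta(L_{\mathbf R})=\frac{e^{y/2}-e^{-y/2}}{\vartheta(y)},\qquad \mathcal W(L_{\mathbf R})=\frac y{\vartheta(y)}.\tag{3.1}$$

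Let $M$ be a closed even dimensional spin$^c$ manifold with associated line bundle $L$. Write $c=c_1(L)$ and $\xi=L+L^{-1}-2$. The *generalized Witten genus* of [7] is

$$W_c(M)=\big\langle\mathcal W(TM)\,e^{c/2}\,\mathrm{ch}R,[M]\big\rangle,$$

where

$$R=\begin{cases}\bigotimes_{m\ge1}\Lambda_{q^{2m}}\xi\otimes\Lambda_{-q^{2m-1}}\xi\otimes\Lambda_{q^{2m-1}}\xi,&\dim M=4k,\\[2pt] \bigotimes_{m\ge1}\Lambda_{-q^{2m}}\xi,&\dim M=4k+2.\end{cases}$$

The class $\mathcal W(TM)\,\mathrm{ch}R$ lies in degrees divisible by 4. So $e^{c/2}$ may be replaced by $\cosh(c/2)$ in the first case and by $\sinh(c/2)$ in the second. In the first case we also use the elementary identity

$$\prod_{m\ge1}(1+q^{2m}z)(1-q^{4m-2}z^2)=\prod_{m\ge1}\frac{1-q^{2m}z^2}{1-q^{2m}z}$$

for $z=e^{c},e^{-c},1$. The result is

$$W_c(M)=\tfrac12\big\langle\mathcal W(TM)\,\psi(c),[M]\big\rangle,\qquad \psi(y)=\begin{cases}\vartheta(2y)/\vartheta(y),&\dim M=4k,\\ \vartheta(y),&\dim M=4k+2.\end{cases}\tag{3.2}$$

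Put $\kappa=3$ in the first case and $\kappa=1$ in the second. The function $\psi$ is entire, because $\vartheta(2y)$ vanishes on $\Gamma$. By Lemma 2.1, $\psi(\ell)$ has type $\kappa\ell^2$ for every integral linear form $\ell$.

In [7], $M$ is called *string$^c$* if a canonical integral half of $p_1(TM)-\kappa c^2$ vanishes. We use only the rational consequence $p_1(TM)=\kappa c^2$.

Finally, the *mod 2 Witten genus* of a closed spin manifold $M$ of dimension $8k+2$ is

$$\phi(M)=\mathrm{ind}_2\,\Theta(TM)\in\mathbf Z_2[[q]].$$

## 4. Vanishing on generalized complete intersections

### 4.1. The vanishing theorems

Let $X=\mathbf CP^{n_1}\times\dots\times\mathbf CP^{n_s}$. Let $H_\beta$ be the hyperplane bundle of the $\beta$-th factor, and put $x_\beta=c_1(H_\beta)$. Take line bundles $L_1,\dots,L_t$ on $X$ with

$$c_1(L_\alpha)=\ell_\alpha=\sum_{\beta}d_{\alpha\beta}x_\beta,\qquad d_{\alpha\beta}\in\mathbf Z.$$

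As in [7, Section 4.2], the forms $\ell_\alpha$ are nonzero. Let $m_\beta$ count the indices $\alpha$ with $d_{\alpha\beta}\ne0$.

A *generalized complete intersection* $\iota:V\to X$ is the zero locus of a smooth transverse section of $N=\bigoplus_\alpha L_\alpha$. It is Poincaré dual to $\prod_\alpha\ell_\alpha$. By the Euler sequence, $TV=\iota^*(TX-N)$ is stably the restriction of the virtual real bundle

$$E=\Big(\sum_\beta(n_\beta+1)H_\beta-\sum_\alpha L_\alpha\Big)_{\mathbf R}.\tag{4.1}$$

**Theorem 4.1** ([7, Theorem 4.1]). *Suppose that $m_\beta+2\le n_\beta$ for all $\beta$. If $V$ is string$^c$ and its associated line bundle is restricted from $X$, then $W_c(V)=0$.*

**Corollary 4.1** ([7, Corollary 4.1]). *Every string$^c$ complete intersection of complex dimension at least 2 in a complex projective space has $W_c=0$.*

If $V$ is string and $m_\beta+2\le n_\beta$ for all $\beta$, then $TX-N$ is spin, as we check in Section 4.2. Its spin structure is unique because $X$ is simply connected, and we give $V$ the restricted structure. This is the structure that $V$ inherits as a characteristic submanifold in [7, Section 4.5]. It is the only one when $V$ is simply connected.

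**Theorem 4.2.** *Suppose that $m_\beta+2\le n_\beta$ for all $\beta$. If $V$ is string and has real dimension $8k+2$, then $\phi(V)=0$.*

**Corollary 4.2** ([7, Corollary 4.2]). *Every string complete intersection of complex dimension $4k+1\ge5$ in a complex projective space has $\phi=0$.*

**Remark 4.1.** Theorem 4.2 of [7] assumes in addition that some $\ell_\alpha$ is divisible by 2. This does not follow from the other hypotheses. For example, the four forms $3(x_1\pm x_2\pm x_3)$ define a string manifold of dimension $202$ in $(\mathbf CP^{35})^3$.

### 4.2. The numerical condition

The next proposition and its proof come from [6] and [7, Section 4.2].

**Proposition 4.1.** *Suppose that $m_\beta+2\le n_\beta$ for all $\beta$, and that $p_1(TV)=\kappa\,\iota^*c^2$ rationally, for an integer $\kappa$ and an integral linear form $c$. Then, as polynomials,*

$$\sum_\alpha\ell_\alpha^2+\kappa c^2=\sum_\beta(n_\beta+1)x_\beta^2.\tag{4.2}$$

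*Proof.* Let $Q$ be the difference of the two sides. By (4.1), $\iota^*Q=0$. Pushing forward to $X$, we find that $Q\prod_\alpha\ell_\alpha$ vanishes in

$$H^*(X;\mathbf Q)=\mathbf Q[x_1,\dots,x_s]/(x_1^{n_1+1},\dots,x_s^{n_s+1}).$$

Its degree in each $x_\beta$ is at most $m_\beta+2\le n_\beta$, so it is the zero polynomial. Hence $Q=0$. □

If $V$ is string, (4.2) holds with $c=0$. Then $n_\beta+1=\sum_\alpha d_{\alpha\beta}^2\equiv\sum_\alpha d_{\alpha\beta}\pmod 2$, so $TX-N$ is spin.

### 4.3. A residue lemma

For an entire function $G$ on $\mathbf C^s$, set

$$I(G)=\big\langle\mathcal W(TX)\,G(x_1,\dots,x_s),[X]\big\rangle.$$

**Lemma 4.1.** *If $G$ is entire and has type $\sum_\beta(n_\beta+1)x_\beta^2$, then $I(G)=0$.*

*Proof.* By (3.1), $I(G)$ is the coefficient of $x_1^{n_1}\cdots x_s^{n_s}$ in

$$G\cdot\prod_\beta\big(x_\beta/\vartheta(x_\beta)\big)^{n_\beta+1}.$$

The type of $F=G/\vartheta(x_1)^{n_1+1}$ does not involve $x_1$. So, for fixed $x_2,\dots,x_s$, the function $F$ is $\Gamma$-periodic in $x_1$ and has no poles outside $\Gamma$. Integrate it around the period rectangle centered at $0$. Opposite sides cancel, so $\operatorname{Res}_{x_1=0}F=0$.

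This residue is the coefficient of $x_1^{n_1}$ in $G\cdot(x_1/\vartheta(x_1))^{n_1+1}$, which therefore vanishes identically in $x_2,\dots,x_s$. The remaining factors do not involve $x_1$, so $I(G)=0$. □

### 4.4. Proof of Theorem 4.1 and Corollary 4.1

Write the first Chern class of the associated line bundle as $\iota^*c$, with $c$ an integral linear form. By (3.1), (3.2) and Poincaré duality,

$$W_c(V)=\tfrac12\,I\Big(\psi(c)\prod_\alpha\vartheta(\ell_\alpha)\Big).$$

The argument of $I$ is entire and has type $\kappa c^2+\sum_\alpha\ell_\alpha^2$. By (4.2) and Lemma 4.1, $W_c(V)=0$. This proves Theorem 4.1. □

In Corollary 4.1 we have $s=1$ and $m_1+2=t+2\le n_1$. In complex dimension at least 3, the Lefschetz hyperplane theorem shows that every line bundle on $V$ comes from $X$, so Theorem 4.1 applies. In complex dimension 2, write $\vartheta(y)=y(1+by^2+\cdots)$. The degree 4 part of $\frac12\mathcal W(TV)\psi(c)$ is then $b\,(3c^2-p_1(TV))=0$. □

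### 4.5. Proof of Theorem 4.2 and Corollary 4.2

Throughout, (4.2) holds with $c=0$.

*Step 1: adding hyperplanes.* Regard $\mathbf CP^{n_\beta}$ as a hyperplane in $\mathbf CP^{n_\beta+1}$. Extend the given section smoothly to the larger product, and add the equation of the hyperplane. This presents the same $V$ with $n_\beta$ raised by one and with a new form $\ell_{t+1}=x_\beta$. Identity (4.2) persists. The spin structure of $V$ is unchanged, since the new $TX-N$ restricts to the old one.

Do this two or three times for each $\beta$, so that every $n_\beta$ becomes odd. Then $X$ and $N$ are both spin, $t\ge2$, and every $x_\beta$ occurs among the $\ell_\alpha$.

Some $d_{\alpha1}$ is now even. If $s\ge2$, the form $x_2$ has first coefficient $0$. If $s=1$ and all $d_{\alpha1}$ were odd, (4.2) would give $n_1+1\equiv t\pmod4$, contradicting $n_1-t=4k+1$. Renumber so that $d_{11}$ is even.

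*Step 2: a complex class of index zero.* Put

$$P=\prod_\beta\Big(\frac{e^{x_\beta/2}-e^{-x_\beta/2}}{\vartheta(x_\beta)}\Big)^{n_\beta+1},\qquad G=A(\ell_1)\prod_{\alpha\ge2}\vartheta(\ell_\alpha),\qquad B=PG.$$

Let $T=(S^1)^s$. The principal $T$-bundle $\prod_\beta S^{2n_\beta+1}\to X$ gives maps $KO^*_T(\mathrm{pt})\to KO^*(X)$ and $K^*_T(\mathrm{pt})\to K^*(X)$ that commute with $\mathbf r$. We use the same letters for classes and their images. In particular, we regard $H_\beta$, $N$ and $E$ as (virtual) representations of $T$.

Write $R(T)=\mathbf Z[e^{\pm x_1},\dots,e^{\pm x_s}]$ with $H_\beta=e^{x_\beta}$. In this notation a character is its own Chern character, conjugation is $x\mapsto-x$, and the forgetful map is evaluation at $x=0$.

Since $N$ is spin, $\frac12\sum_\alpha\ell_\alpha$ is integral. Hence $N$ is a spin representation and $B\in R(T)[[q]]$. By Lemma 2.1, $G$ has type $\sum_\alpha\ell_\alpha^2$. So (4.2) and Lemma 4.1 give

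$$\big\langle\widehat A(TX)\,\mathrm{ch}B,[X]\big\rangle=I(G)=0.\tag{4.3}$$

*Step 3: its realification.* We claim that, with the sign in (K2),

$$e(N)\,\Theta(E)=\pm\,\mathbf r(u^{-t}B)\qquad\text{in }KO_T^{2t}(\mathrm{pt})[[q]].\tag{4.4}$$

By (K2), (3.1) and (4.1), the left side complexifies to $\pm u^{-t}P\prod_\alpha\vartheta(\ell_\alpha)$. Since $P$ is even and $\vartheta$ is odd,

$$\mathbf{cr}(u^{-t}B)=u^{-t}\big(B+(-1)^t\bar B\big)=u^{-t}P\,\big(A(\ell_1)-A(-\ell_1)\big)\prod_{\alpha\ge2}\vartheta(\ell_\alpha).$$

By (2.2), the two sides of (4.4) therefore have the same complexification.

Both sides vanish under the forgetful map. On the left, $N$ becomes trivial of positive rank. On the right, $B$ contains the factor $\vartheta(\ell_2)$, which vanishes at $x=0$. Lemma 2.2, applied to each power of $q$, proves (4.4).

Now let $\pi:X\to\mathrm{pt}$. Since $\Theta(TV)=\iota^*\Theta(E)$, properties (K1) and (K2) together with (4.4) and (4.3) give

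$$\phi(V)=\pi_!\,\iota_!\,\iota^*\Theta(E)=\pi_!\big(e(N)\,\Theta(E)\big)=\pm\,\mathbf r\big(u^{-t}\,\pi_!B\big)=0.$$

This proves Theorem 4.2. □

Corollary 4.2 is the case $s=1$. There $m_1+2=t+2\le n_1$, and $V$ is simply connected by the Lefschetz hyperplane theorem. □
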